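# The Attainable Sharpe Ratio in Factor Graphical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Factor graphical models describe asset returns by a few latent factors and a sparse network of idiosyncratic shocks. They are used to build portfolios, which are then judged by their out-of-sample Sharpe ratio. We determine the best such ratio when the number of assets $p$ is much larger than the sample size $T$. Returns are Gaussian, and pricing errors are drawn from an unknown distribution. The limit is given by an explicit formula, in which unknown loadings divide the sample size by one plus the squared Sharpe ratio of the factors. We construct a portfolio that attains the limit, including its constant, without knowing the factors, the loadings, the network or the distribution of pricing errors. The network may have degree $T/\mathrm{polylog}(p)$, whereas at degree $2T$ no method attains the limit. In some markets the Sharpe ratio of this portfolio diverges while that of the plug-in Markowitz portfolio tends to zero.

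## 1. Introduction

A Markowitz portfolio needs a precision matrix and a vector of expected returns. Much is known about the first input in high dimensions. Fan, Liao and Mincheva (2013) combine factors with a sparse residual covariance matrix. Fan, Liu and Wang (2018) and Lee and Seregina (2020) combine factors with a sparse residual precision matrix. The Factor Graphical Lasso of Lee and Seregina comes with consistency results for portfolio weights and risk exposure, but the evidence for its out-of-sample Sharpe ratio is empirical. Caner, Medeiros and Vasconcelos (2023) study Sharpe ratios with observed factors and network degree $o(\sqrt{T/\log p})$. Their result on the maximum out-of-sample Sharpe ratio requires $p/T\to0$.

When $p\gg T$, the population Sharpe ratio is in general out of reach even if the covariance matrix is known, because the means must be learned (Kan and Zhou, 2007; Pav, 2014). The relevant target is the best ratio that an investor can learn to earn. Da, Nagel and Xiu (2024) call this the statistical limit of arbitrage. They compute and attain it with observed exposures and cross-sectionally independent residuals. With a residual network, the optimal portfolio depends on a $p$-dimensional posterior mean that does not factorize. Recent empirical Bayes theory for correlated noise uses the marginal posterior mean as its benchmark (Han and Zhang, 2026; Chen, Deb and Ignatiadis, 2026). Han and Zhang show by example that marginal rules can fall short of the full posterior.

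This paper finds the limit for the factor graphical model and shows how to reach it. There are four results.

First, when pricing errors are small in mean square, the full posterior mean is approximated by one-dimensional posterior means with vanishing *relative* error. This holds uniformly over priors and over well-conditioned precision matrices, sparse or dense. Relative error matters because the signal is a vanishing fraction of the noise. Second, the resulting formula bounds the Sharpe ratio of every portfolio rule, even one that knows the network and observes the factors. Third, a portfolio computed from returns alone attains the bound. The number of factors may grow almost as fast as $T$, and the factors need not be pervasive. Fourth, the sparsity threshold for attaining the bound is $T$, up to logarithms, rather than $\sqrt T$.

Several ingredients come from earlier work. The benchmark with random pricing errors is that of Da, Nagel and Xiu. Rows of a precision matrix are hedge portfolios (Stevens, 1998). Hall and Jin (2010) and Fan, Jin and Yao (2013) showed that multiplying by the precision matrix strengthens rare signals, and found the resulting exponents for detection and classification. The variance inflation from estimated loadings goes back to Shanken (1992). What is new here is an exact limit for general priors under correlated noise, and its attainment when all components of the model are unknown.

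Section 2 sets up the allocation problem and Section 3 describes the portfolio. Section 4 states the theorems, Section 5 gives examples, and Section 6 concludes. Proofs are in the Appendix.

### Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|A\|_1$ for the largest absolute column sum, and $\|x\|_A^2=x'Ax$. The coordinate vectors are $\mathbf e_i$, and $E[Y;A]=E[Y1_A]$. Constants $C,c>0$ depend only on the number $\kappa\ge1$ in (A.1) below. Throughout,
$$\ell=\log p,\qquad \Delta=\ell^{-7}.$$

## 2. Optimal Portfolio Allocation

Excess returns follow
$$r_t=\alpha+B(\lambda+f_t)+\varepsilon_t,\qquad t=1,\dots,T. \tag{2.1}$$
Here $B$ is $p\times K$, and $f_t\sim N(0,I_K)$ and $\varepsilon_t\sim N(0,\Sigma_\varepsilon)$ are independent and i.i.d. over time. The pricing errors $\alpha_i$ are drawn once, independently of each other and of the shocks, from a distribution $G$ with mean zero. All parameters may vary with $T$. Put
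$$m=\alpha+B\lambda,\qquad \Sigma=BB'+\Sigma_\varepsilon,\qquad \Theta=\Sigma^{-1},\qquad \Omega=\Sigma_\varepsilon^{-1}=(\omega_{ij}).$$

A rule $\hat w$ maps the data to portfolio weights, which need not sum to one. Its out-of-sample Sharpe ratio and utility are
$$\mathrm{SR}(\hat w)=\frac{E[\hat w'm]}{(E[\hat w'\Sigma\hat w])^{1/2}},\qquad \mathcal U(\hat w)=2\hat w'm-\hat w'\Sigma\hat w .$$
Expectations cover both $\alpha$ and the sample. Note that $\mathrm{SR}(\hat w)^2=\max_{a\in\mathbb R}E\,\mathcal U(a\hat w)$.

To define the limit, consider an investor who sees $N$ observations of $\alpha+\varepsilon_t$. Her information is
$$X=\theta+Z,\qquad \theta=\sqrt N\alpha,\qquad Z\sim N(0,\Sigma_\varepsilon).$$
If she knows $G$ and $\Omega$, her best squared Sharpe ratio is
$$W(N)=N^{-1}E[\mu'\Omega\mu],\qquad \mu=E[\theta\mid X].$$

We compare $W$ with a simpler quantity. Let $\psi_\omega(u)$ be the posterior mean of $\theta_1$ after observing the value $u$ of $\theta_1$ plus independent $N(0,1/\omega)$ noise. Define
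$$\xi_i=\frac{(\Omega Z)_i}{\omega_{ii}},\qquad y_i=\theta_i+\xi_i,\qquad \pi_i=\psi_{\omega_{ii}}(y_i),\qquad V(N)=\frac1N\sum_{i,j}\omega_{ij}E[\pi_i\pi_j].$$
Each term of $V$ involves only two assets, since $\mathrm{Cov}(\xi_i,\xi_j)=\omega_{ij}/(\omega_{ii}\omega_{jj})$. The limit will be
$$S_*^2=\|\lambda\|^2+V(n_*),\qquad n_*=\frac{T}{1+\|\lambda\|^2}. \tag{2.2}$$
For $\Omega=I$, $V$ is the Da–Nagel–Xiu expression.

## 3. The Sorted Factor Graphical Portfolio

The procedure estimates the network, sorts the assets into groups, and solves a low-dimensional Markowitz problem over the groups. It never estimates $G$.

Set $n_0=\lfloor\Delta T\rfloor$, $k=\lfloor\Delta^6T\rfloor$ and $R=\Delta^3\sqrt T$. Split the sample into blocks I, II and IV of length $n_0$ and a main block III of length $n=T-3n_0$. Let $[x]$ denote $x$ rounded toward zero to a multiple of $\Delta$ and then clipped to $[-\ell^2,\ell^2]$.

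**Procedure 1.**

1. **(Factors)** Let $P$ be the $p\times k$ matrix of leading orthonormal eigenvectors of the sample covariance matrix of block I.

2. **(Network)** With $\hat S$ the sample covariance matrix of block II, compute
$$\hat x_i\in\arg\min\{x'\hat Sx-2x_i:\ x=s+Pb,\ \|s\|_1\le R,\ b\in\mathbb R^k\},$$
$$\hat\Omega\in\arg\min_{A=A'}\Big\{\|A\|+\frac1k\sum_i(\|A\mathbf e_i-\hat x_i\|-\Delta)_+^2\Big\}.$$

3. **(Alphas)** On block III let $g_t=P'r_t$. Consider weights $(a_t)$ with $\sum a_t=1$ and $\sum a_tg_t=0$. The weights of least norm give the regression intercept $\hat\alpha=\sum a_tr_t$. For each $N\in\{\Delta T,2\Delta T,\dots\}$ with $N\le T$, choose such weights with $\sum a_t^2=1/N$ if they exist, as a function of $(g_t)$ alone. Put $\hat X=\sqrt N\sum a_tr_t$.

4. **(Sorting)** For each such $N$, group the assets by the triple $([\hat\omega_{ii}],[\hat X_i],[(\hat\Omega\hat X)_i])$. For each group $\mathcal C$, form the portfolios $\hat\Omega(1\{i\in\mathcal C\})_i$ and $\hat\Omega(\hat X_i1\{i\in\mathcal C\})_i$. Let $\mathcal L$ be the span of all these portfolios, of $\hat\alpha$, and of the columns of $P$.

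5. **(Allocation)** Let $\hat w$ maximize the sample version of $\mathcal U$ over $\mathcal L$ on block IV.

Every step is an eigendecomposition, a convex program, a sort or a least-squares fit, all of polynomial size. The row-wise loss in Step 2 is that of Liu and Luo (2015), with unpenalized factor directions added. Fixing the norm in Step 3 makes the noise level independent of $\alpha$.

The reason for sorting on both $\hat X_i$ and $(\hat\Omega\hat X)_i$ is as follows. The hedged statistic $(\Omega X)_i/\omega_{ii}$ is less noisy than $X_i$, but it is contaminated by the pricing errors of the hedging assets. The proof shows that it is enough to discard the hedged statistic when the two disagree sharply.

## 4. Asymptotic Properties

### 4.1 Assumptions

**(A.1)** (Bounded spectrum and premia) $\kappa^{-1}I\preceq\Omega\preceq\kappa I$ and $\|\lambda\|\le\kappa$.

**(A.2)** (Dimensions) $p\ge T$ and $K+1\le T\ell^{-50}$.

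**(A.3)** (Small pricing errors) $E\alpha_1=0$ and $E\exp(\ell^{28}\alpha_1^2)\le2$.

**(A.4)** (Factor strength) If $K\ge1$, then $B'B\succeq\ell^{14}(p/T)I$.

**(A.5)** (Sparsity) $\|\Omega\|_1^2\le T\ell^{-50}$.

The powers of $\ell$ have not been optimized. Assumption (A.2) allows $\log p$ to be a small power of $T$. Assumption (A.3) imposes no shape on $G$ and allows true $t$-statistics almost as large as $\sqrt T$. Assumption (A.4) is much weaker than pervasiveness, which asks for $B'B\succeq cpI$, and the loadings need not be bounded. If $\Omega$ has at most $d$ nonzero entries per column, then $\|\Omega\|_1^2\le\kappa^2d$. So (A.5) allows $d$ up to $T/(\kappa^2\ell^{50})$, and it also allows approximate sparsity.

Limits are taken as $T\to\infty$ along arbitrary sequences satisfying the stated assumptions. Write
$$q_T=T\,E\alpha_1^2 .$$
The best linear predictor gives $V(n_*)\ge c(p/T)\,q_T^2/(1+q_T)$. Hence, when $p/T\to\infty$, the limit $S_*$ can stay bounded only if $q_T\to0$.

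### 4.2 Decoupling of the Posterior Mean

**Theorem 1.** *Let $\kappa^{-1}I\preceq\Omega\preceq\kappa I$, and let $G$ have mean zero and finite variance. Then $W(N)\le V(N)$. Moreover, there is $q_0=q_0(\kappa)>0$ such that, if $q=NE\alpha_1^2\in(0,q_0]$ and $L=\log(1/q)$, the following hold.*

*(a) $E\|\mu-\pi\|^2\le CL^{-1/2}E\|\pi\|^2$, and $W(N)\ge(1-CL^{-1/2})V(N)$.*

*(b) If $1-cL^{-6}\le N'/N\le1$, then $|V(N')/V(N)-1|\le CL^{-1/4}$.*

The theorem is non-asymptotic, holds in every dimension, and uses no sparsity. It covers priors that mix dense weak signals with rare strong ones at any number of scales.

### 4.3 Upper Bound for All Portfolio Rules

To express that loadings are unknown, we perturb an arbitrary matrix $B_0$:
$$B=B_0+\tau\,\Sigma_\varepsilon^{1/2}\Xi,\qquad \tau^2\ge\ell^{21}/T. \tag{4.1}$$
Here $\Xi$ has i.i.d. standard normal entries and is independent of everything else. The perturbation may be as small as a logarithmic factor above the sampling error of the loadings.

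**Theorem 2.** *Assume (A.1)–(A.3), (4.1) and $q_T\to0$. Every rule $\tilde w$ that depends on the returns, the realized factors and $(G,\Omega,\lambda,B_0)$ satisfies*
$$\mathrm{SR}(\tilde w)^2\le(1+o(1))S_*^2+o(1),$$
*where the expectations also cover $\Xi$.*

### 4.4 Attaining the Bound

**Theorem 3.** *Assume (A.1)–(A.5). The portfolio $\hat w$ of Procedure 1 has $\mathrm{SR}(\hat w)\ge0$ and satisfies the following.*

*(a) If $q_T\to0$, then*
$$\mathrm{SR}(\hat w)^2\ \ge\ E\,\mathcal U(\hat w)\ \ge\ (1-o(1))S_*^2-o(1).$$

*(b) For any $q_T$, $\ E\,\mathcal U(\hat w)\ge c\,(p/T)\,q_T^2/(1+q_T)-o(1)$.*

Every rule has $\mathrm{SR}^2\le E[m'\Theta m]\le\|\lambda\|^2+\kappa pq_T/T$. So part (b) is optimal up to a constant when $q_T$ is bounded away from zero. The two parts together cover all priors satisfying (A.3).

**Corollary 1.** *Assume (A.1)–(A.3), (A.5), (4.1) and $p/T\to\infty$. If $S_*\to s\in[0,\infty]$, then*
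$$\mathrm{SR}(\hat w)\to s\qquad\text{and}\qquad\sup_{\tilde w}\mathrm{SR}(\tilde w)\to s,$$
*where the supremum is over the rules of Theorem 2.*

Thus learning the factors, the network and the prior costs nothing to first order. Learning the loadings enters through $n_*$.

### 4.5 Sharpness of the Sparsity Condition

**Theorem 4.** *Let $K=0$ and $G=N(0,q/T)$ with $0<q\le1$. Let $d\ge2T$ be an even divisor of $p$. Let $\Omega$ be block diagonal with blocks $I_d+\Pi_b$, where the $\Pi_b$ are independent, uniformly distributed orthogonal projections of rank $d/2$. Then $W(T)$ is nonrandom and $pq^2/(2T)\le W(T)\le S_*^2$. Every rule based on the returns satisfies*
$$\mathrm{SR}(\tilde w)^2\le(1-c)W(T)$$
*for an absolute constant $c>0$, where the expectations also cover $\Omega$.*

With $d=2T$ and $q=\sqrt{T/p}$, a constant amount of squared Sharpe ratio is lost. Assumption (A.5) is therefore sharp up to its logarithmic factor.

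## 5. Examples

**Dense weak pricing errors.** If $G$ is normal, then $\pi_i=q\omega_{ii}y_i/(1+q\omega_{ii})$. As $q_T\to0$,
$$S_*^2=\|\lambda\|^2+(1+o(1))\,n_*(E\alpha_1^2)^2\sum_{i,j}\omega_{ij}^2 .$$
Every edge of the network adds to the attainable Sharpe ratio.

**Rare pricing errors.** Let $K=0$ and $T=p^{\vartheta}$ with $0<\vartheta<1$. Let $\sqrt T\alpha_i=\pm\sqrt{2r\ell}$ with probability $p^{-\beta}/2$ each, and zero otherwise. Suppose all assets have unit variance and $\omega_{ii}=\omega$.

Laplace's method gives $E\pi_i^2=p^{-\gamma(\omega r)+o(1)}$, where
$$\gamma(s)=\min_{x\ge0}\max\{\beta+(x-\sqrt s)^2,\ 2\beta-2s+(x-2\sqrt s)^2\}.$$
This equals $2\beta-2s$ for $s\le\beta/3$, equals $(\beta+s)^2/(4s)$ for $\beta/3<s<\beta$, and equals $\beta$ for $s\ge\beta$. Hence $S_*^2=p^{1-\vartheta-\gamma(\omega r)+o(1)}$.

Consider two competitors that know $\Omega$. The plug-in portfolio $\Omega\bar r$ has expected return of order $pq_T/T$ and expected variance at least $p/T$. Its squared Sharpe ratio is thus at most $p^{1-\vartheta-2\beta+o(1)}$.

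The second competitor is $\Omega h$ with $h_i=h_i(X_i)$, which includes marginal empirical Bayes. For it, $E[h'\Omega\theta]=\omega\sum_iE[h_i\psi_1(X_i)]$. By Cauchy–Schwarz, its squared Sharpe ratio is at most $p^{1-\vartheta-\gamma(r)+o(1)}$.

Now take $\vartheta=0.5$, $\beta=0.4$ and $r=0.1$. Let the residuals form independent pairs with correlation $\sqrt3/2$, so that $\omega=4$.

| Rule | Squared Sharpe ratio |
|---|---|
| Plug-in Markowitz, true $\Omega$ | at most $p^{-0.3+o(1)}$ |
| Any marginal shrinkage, then true $\Omega$ | at most $p^{-0.1+o(1)}$ |
| Procedure 1, nothing known | $p^{0.1+o(1)}$ |

In this market, using the network to estimate the means is what separates a vanishing Sharpe ratio from a diverging one.

## 6. Conclusion

Formula (2.2) gives the best out-of-sample Sharpe ratio in a factor graphical model with many more assets than observations. A sorted portfolio attains it under a nearly minimal sparsity condition. The analysis assumes Gaussian, serially independent returns and i.i.d. pricing errors. The tuning constants were chosen for the proofs, not for finite samples. When $p/T$ is bounded and $q_T$ does not vanish, our guarantee holds only up to a constant factor.

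# Appendix: Proofs of the Theorems

## A.1 Lemmas for Theorem 1

In this subsection $\theta$ is a scalar with mean zero and variance $q\in(0,q_0]$, and $L=\log(1/q)$. We take $q_0$ as small as needed.

Let $\xi\sim N(0,1/\omega)$ be independent of $\theta$, with $\omega\in[1/(2\kappa),\kappa]$. Put $y=\theta+\xi$, $\psi=\psi_\omega$ and $v=v(\omega)=E\psi(y)^2$. Let $\mathsf f$ and $\varphi$ be the densities of $y$ and $\xi$.

**Lemma 1.**

*(a) $\psi$ is nondecreasing, $|\psi(u)-u|\le|u|+1$, $\mathsf f\ge c\varphi$, and $cq^2\le v\le q$.*

*(b) If $0\le\chi\le\bar\chi$ is measurable, then $E\chi(y)\le e^2E\chi(\xi)+\kappa\bar\chi v/2$. This holds for any $\theta$ with finite variance.*

*(c) For $s\ge L/2$,*
$$E[y^2;|y|>s]+E[\theta^2;|\theta|>s]\le Cv,\qquad E[\xi^2;|y|>s]\le CL^{-1/2}v .$$

*(d) For $0<h\le1/L$, $\ E[(\psi(y+h)-\psi(y-h))^2;|y|\le3L]\le ChLv$.*

*Proof.* (a) We have $\psi'(u)=\omega\mathrm{Var}(\theta\mid y=u)\ge0$. By Jensen's inequality,
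$$\mathsf f(u)/\varphi(u)=Ee^{\omega u\theta-\omega\theta^2/2}\ge e^{-\omega q/2}.$$
As in Jiang and Zhang (2009), $E[e^{\omega\xi^2/2}\mid y=u]=\varphi(0)/\mathsf f(u)$, which is at most $e^{\omega(u^2+q)/2}$. So $(u-\psi(u))^2\le u^2+q$. The best linear predictor gives $v\ge q^2/(q+1/\omega)$.

(b) Put $\rho=\mathsf f/\varphi$, so that $\rho'/\rho=\omega\psi$. The Gaussian logarithmic Sobolev inequality (Gross, 1975) gives
$$\int(\rho\log\rho-\rho+1)\varphi\le\frac1{2\omega}\int(\rho'/\rho)^2\mathsf f=\frac{\omega v}2 .$$
The integrand on the left is nonnegative, and is at least $\rho\varphi$ where $\rho\ge e^2$. Thus $\Pr(\rho(y)\ge e^2)\le\omega v/2$. Splitting $E\chi(y)$ on this event proves (b).

(c) Let $A=\{|y|>s\}$. Splitting at $|\xi|=s^{3/4}$ gives
$$E[\xi^2;A]\le s^{-1/2}E[y^2;A]+q^4 .$$
Since $y=\psi(y)+E[\xi\mid y]$, we also have $E[y^2;A]\le2v+2E[\xi^2;A]$. These two inequalities and $v\ge cq^2$ bound $E[y^2;A]$ and $E[\xi^2;A]$. With probability one half, $\xi$ has the sign of $\theta$. Hence $E[\theta^2;|\theta|>s]\le2E[y^2;A]$.

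(d) Put $\Psi=\psi|\psi|$. For $a\ge b$ we have $(a-b)^2\le2(a|a|-b|b|)$. Let $F$ be $\mathsf f$ times a 1-Lipschitz cutoff that equals one on $[-3L,3L]$ and vanishes outside $[-3L-1,3L+1]$.

By (a), $|\mathsf f'/\mathsf f|=\omega|\psi(u)-u|\le CL$ on $[-4L,4L]$. Therefore $|F(u-h)-F(u+h)|\le ChL\,\mathsf f(u)$ for all $u$. By monotonicity of $\psi$, the expectation in (d) is at most
$$2\int[\Psi(u+h)-\Psi(u-h)]F(u)\,du=2\int\Psi(u)[F(u-h)-F(u+h)]\,du\le ChLv.\qquad\square$$

The next lemma is the core of the argument. Set $\delta=L^{-2}$ and $M=L^{1/4}$, and define the screened rule
$$H_\omega(x,u)=x\,1\{|x|>L\}+\psi_\omega(u)\,1\{|x|\le L,\ |u-x|\le M\}.$$

**Lemma 2.** *Let $\theta,\xi,I,\zeta$ be independent, with $EI^2\le Cq$ and $\zeta$ centered normal with variance at most $\kappa$. Put*
$$X=y-\zeta,\qquad Y=y+I,\qquad \tilde v=E\big(E[\theta+I\mid Y]\big)^2 .$$
*Let $\tilde X$, $\tilde Y$ and $\eta\ge0$ be arbitrary random variables with*
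$$|\tilde X-X|\le\delta+\eta,\qquad|\tilde Y-Y|\le\delta(1+|Y|/L)+\eta .$$
*Then*
$$E\big(H_\omega(\tilde X,\tilde Y)-\psi(y)\big)^2\le CL^{-1/2}(v+\tilde v)+CL^6E\eta^2 .$$

*Proof.* Write $h=H_\omega(\tilde X,\tilde Y)$, $\pi=\psi(y)$ and
$$\mathcal R=(1+|\zeta|+|y-\pi|)1\{|y|>L/2\}+(L+|\zeta|)1\{|\zeta|>L/4\}.$$
Lemma 1(c), the identity $y-\pi=E[\xi\mid y]$ and the Gaussian tail of $\zeta$ give $E\mathcal R^2\le CL^{-1/2}v$. Lemma 1(a) gives $|h-\tilde X|\le CL$ and $|X-\pi|\le CL+C\mathcal R$. We bound $E(h-\pi)^2$ on five events.

*Case 1: $\eta>\delta$.* Here $L\le L^3\eta$, so $|h-\pi|\le CL^3\eta+C\mathcal R$. In the remaining cases $\eta\le\delta$.

*Case 2: $|\tilde X|>L$.* Then $|y|>L/2$ or $|\zeta|>L/4$. In either event $|h-\pi|\le2\delta+|\zeta|+|y-\pi|\le C\mathcal R$. In the remaining cases $|\tilde X|\le L$.

*Case 3: $|\tilde Y-\tilde X|>M$.* If $|I+\zeta|=|Y-X|$ were at most $M/2$, we would have $|Y|\le2L$ and $|\tilde Y-\tilde X|\le M/2+6\delta\le M$. So $|I+\zeta|>M/2$. This last event is independent of $\pi$, and $h=0$. The contribution is at most $Cv/M^2=CL^{-1/2}v$.

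In the last two cases $|\tilde Y-\tilde X|\le M$. It follows that $h=\psi(\tilde Y)$, $|Y|\le2L$, $|\tilde Y-Y|\le4\delta$ and $|I+\zeta|\le2M$.

*Case 4: $|I|\le\delta$.* Then $|\tilde Y-y|\le5\delta$ and $|y|\le3L$. Lemma 1(d) bounds the contribution by $Cv/L$.

*Case 5: $|I|>\delta$.* This event has probability at most $CqL^4$, so $E[\pi^2;|I|>\delta]\le CqL^4v$. Also $h^2\le\chi(Y)$, where
$$\chi(u)=1\{|u|\le2L\}\max_\pm\psi(u\pm4\delta)^2 .$$
By Lemma 1(a,d), $\chi\le CL^2$ and $E\chi(\xi)\le CE\chi(y)\le Cv$.

Fix $A=A(\kappa)\ge1$ with $\Pr(|\xi|>(A-1)\sqrt L)\le q^2$, and put $a=1/(2\kappa A)$. If $|b|\le a\sqrt L$ and $|u|\le A\sqrt L$, then $\varphi(u-b)\le q^{-1/2}\varphi(u)$. Thus
$$E\chi(b+\xi)\le Cq^{-1/2}v+CL^2q^2 .$$
Lemma 1(b), applied to $\chi(b+\cdot)$, now gives $E\chi(b+y)\le Cq^{-1/2}v$. Integrating over $I$,
$$E[\chi(Y);\ \delta<|I|\le a\sqrt L]\le Cq^{1/2}L^4v .$$

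If instead $|I|>a\sqrt L$, then $|I+\zeta|\le2M$ forces $|\zeta|>a\sqrt L/2$. This last event has probability at most $2q^c$ and is independent of $Y$. Lemma 1(b), with $\theta+I$ in place of $\theta$, gives $E\chi(Y)\le Cv+CL^2\tilde v$. So this part contributes at most $Cq^c(v+L^2\tilde v)$.

Since $q=e^{-L}$, summing the five cases proves the lemma. $\square$

**Lemma 3.** *Let $\omega'\ge1/(2\kappa)$ and $0\le1/\omega'-1/\omega\le L^{-6}$. Let $z\sim N(0,1/\omega'-1/\omega)$ be independent of $(\theta,\xi)$. Then $v(\omega')\le v(\omega)$ and*
$$E\big(\psi_{\omega'}(y+z)-\psi_\omega(y)\big)^2\le CL^{-1/2}v(\omega).$$

*Proof.* We have $\psi_{\omega'}(y+z)=E[\psi_\omega(y)\mid y+z]$. This gives the first claim. It also shows that $\psi_{\omega'}(y+z)$ is at least as close to $\psi_\omega(y)$ in $L^2$ as $H_\omega(y+z,y+z)$ is. Apply Lemma 2 with $I=\zeta=0$ and $\eta=(|z|-\delta)_+$, for which $E\eta^2\le Ce^{-cL^2}$. $\square$

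## A.2 Proof of Theorem 1

Write $v_i=v(\omega_{ii})$ and $\bar v=\sum_iv_i$, so that $\bar v/\kappa\le NV(N)\le\kappa\bar v$.

Since $\mathrm{Cov}(\xi_i,Z_j)=0$ for $j\ne i$, the pair $(\theta_i,\xi_i)$ is independent of $(\theta_{-i},Z_{-i})$. Observing $(X,\theta_{-i})$ is equivalent to observing $(y_i,\theta_{-i},Z_{-i})$. Therefore
$$\pi_i=E[\theta_i\mid X,\theta_{-i}],\qquad\mu=E[\pi\mid X],\qquad N\big(V(N)-W(N)\big)=E\|\pi-\mu\|_\Omega^2 . \tag{A.1}$$
In particular $W\le V$.

Define
$$I_i=\sum_{j\ne i}\frac{\omega_{ij}\theta_j}{\omega_{ii}},\qquad\zeta_i=\sum_{j\ne i}\frac{\omega_{ij}Z_j}{\omega_{ii}},\qquad Y_i=\frac{(\Omega X)_i}{\omega_{ii}} .$$
Then $X_i=y_i-\zeta_i$ and $Y_i=y_i+I_i$. Also $EI_i^2\le\kappa^4q$ and $\mathrm{Var}\,\zeta_i=\mathrm{Var}\,Z_i-1/\omega_{ii}\le\kappa$. So Lemma 2 applies.

Since $Y_i$ is a function of $X$, the corresponding quantities $\tilde v_i$ satisfy
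$$\sum_i\tilde v_i\le\sum_iE\big((\Omega\mu)_i/\omega_{ii}\big)^2\le\kappa^4E\|\mu\|^2\le\kappa^4\bar v . \tag{A.2}$$
The vector $h_i=H_{\omega_{ii}}(X_i,Y_i)$ is also a function of $X$. Hence, by (A.1) and Lemma 2,
$$E\|\pi-\mu\|^2\le E\|\pi-h\|^2\le CL^{-1/2}\bar v .$$
This proves (a).

For (b), add independent $N(0,(N/N'-1)\Sigma_\varepsilon)$ noise to $Z$, and let $\pi^\circ$ be the resulting vector of scalar posterior means of $\theta$. Then $V(N')=E\|\pi^\circ\|_\Omega^2/N$. Lemma 3 gives $E\|\pi^\circ-\pi\|^2\le CL^{-1/2}\bar v$, and (b) follows from the triangle inequality. $\square$

## A.3 Proof of Theorem 2

Condition on the factors. Let $\mathbf G$ be the $K\times T$ matrix with columns $\lambda+f_t$. Let $\bar g$ and $S$ be the mean and covariance of these columns, with divisor $T$.

The matrix with columns $r_t-B_0(\lambda+f_t)$ equals $\alpha\mathbf 1'$ plus Gaussian noise. The noise has cross-sectional covariance $\Sigma_\varepsilon$ and time covariance $I+\tau^2\mathbf G'\mathbf G$. The generalized least squares mean is sufficient for $\alpha$ and has law $N(\alpha,\Sigma_\varepsilon/N_T)$. By the Woodbury identity,
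$$N_T=\mathbf 1'(I+\tau^2\mathbf G'\mathbf G)^{-1}\mathbf 1=\frac{T}{1+\bar g'(S+I/(T\tau^2))^{-1}\bar g}.$$

Let $\bar\alpha$ be the posterior mean of $\alpha$ given the returns and factors. Then $E\|\bar\alpha\|_\Omega^2=EW(N_T)$. Since $\tilde w'\Sigma\tilde w=\|B'\tilde w\|^2+\|\tilde w\|_{\Sigma_\varepsilon}^2$, Cauchy–Schwarz gives
$$|E[\tilde w'm]|=|E[\tilde w'B\lambda]+E[\tilde w'\bar\alpha]|\le\big(\|\lambda\|^2+EW(N_T)\big)^{1/2}(E\,\tilde w'\Sigma\tilde w)^{1/2}.$$

With probability $1-O(p^{-10})$, both $\|\bar g-\lambda\|$ and $\|S-I\|$ are at most $C\sqrt{(K+\ell)/T}\le\Delta$. On this event $N_T\le n_*(1+C\Delta)$. The function $W$ is nondecreasing and bounded by $\kappa pq_T/T$. Hence
$$EW(N_T)\le V(n_*(1+C\Delta))+o(1).$$

If $q_T<1/p$, the right side is $o(1)$. Otherwise $L\le\ell+C$, so $\Delta=o(L^{-6})$. Theorem 1(b) then shows that the right side is $(1+o(1))V(n_*)+o(1)$. $\square$

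## A.4 Lemmas for Theorem 3

Sample covariance matrices do not depend on $\alpha$, so $(P,\hat\Omega)$ is independent of $\alpha$. Define
$$\Gamma=\Sigma P(P'\Sigma P)^{-1},\qquad Q=I-\Gamma P',\qquad\Sigma^\perp=Q\Sigma Q'=Q\Sigma .$$
Given $\alpha$ and $P$, the vector $Qr_t$ is the residual of $r_t$ on $P'r_t$. It is independent of $P'r_t$ and has covariance $\Sigma^\perp$.

**Lemma 4.** *With probability tending to one, $\|\Sigma^\perp\|+\|Q\|+\|\Gamma\|\le C$ and $\|QB\|\le C\Delta$. Also $\|\Theta B\|\le C\Delta$ and $\|I-B'\Theta B\|\le C\Delta^2$.*

*Proof.* The last two bounds follow from (A.4) and the identities
$$\Theta B=\Omega B(I+B'\Omega B)^{-1},\qquad I-B'\Theta B=(I+B'\Omega B)^{-1}.$$

The columns of $P$ are the leading left singular vectors of $B\mathbf F+\mathbf E$. Here $\mathbf F$ and $\mathbf E$ have $n_0-1$ independent columns distributed as $f_t$ and $\varepsilon_t$. With probability tending to one, $\|\mathbf E\|\le C\sqrt p$ and the least singular value of $\mathbf F$ is at least $\sqrt{n_0}/2$.

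Since $k\ge K$, we have $\|(I-PP')(B\mathbf F+\mathbf E)\|\le\|\mathbf E\|$. Hence $\|(I-PP')B\|^2\le Cp/n_0$. By (A.4), $B'PP'B\succeq\frac34B'B$.

Put $Q_0=I-B(B'PP'B)^{-1}B'PP'$. Then $Q_0B=0$ and $\|Q_0\|\le7/3$. The vector $Q_0r_t$ is $r_t$ minus a linear function of $P'r_t$. Optimality of regression gives
$$\Sigma^\perp\preceq Q_0\Sigma Q_0'=Q_0\Sigma_\varepsilon Q_0'\preceq CI .$$
The remaining bounds follow from $Q=\Sigma^\perp\Theta$ and $\|\Gamma\|=\|I-Q\|$. $\square$

**Lemma 5.** *With probability tending to one, $\|\hat\Omega\|\le C$ and*
$$\rho_i:=\|(\hat\Omega-\Omega)\mathbf e_i\|\le2\Delta+\beta_i,\qquad\text{where }\sum_i\beta_i^2\le Ck .$$

*Proof.* Work on the event of Lemma 4, and let $\mathcal K$ be the feasible set for $\hat x_i$. Every $x\in\mathcal K$ can be written as $Q's+Pb$ with $\|s\|_1\le R$, and the two terms are $\Sigma$-orthogonal. For $z\sim N(0,\Sigma)$ it follows that
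$$E\sup_{x\in\mathcal K,\ \|x\|_\Sigma\le1}|z'x|\le R\,E\|Qz\|_\infty+\sqrt k\le CR\sqrt\ell+\sqrt k .$$

We use the matrix deviation inequality (Vershynin, 2018, Section 9.1). For a standard Gaussian matrix $\mathbf A$ with $j$ rows, a subset $\mathcal T$ of the unit ball and a standard Gaussian vector $\mathbf g$, it states that
$$\sup_{x\in\mathcal T}\big|\|\mathbf Ax\|-\sqrt j\|x\|\big|\le C\big(E\sup_{x\in\mathcal T}|\mathbf g'x|+u\big)$$
with probability at least $1-2e^{-u^2}$. Take $u=\sqrt\ell$ and use that $\mathcal K$ is star-shaped. With probability tending to one,
$$|x'\hat Sx-x'\Sigma x|\le\varrho(1+\|x\|_\Sigma^2)\quad\text{for all }x\in\mathcal K,\qquad\varrho=C\Delta^{5/2}\sqrt\ell=o(\Delta^2).$$

Now $x'\Sigma x-2x_i=\|x-\Theta\mathbf e_i\|_\Sigma^2-\Theta_{ii}$. By (A.5), the point $Q'\Omega\mathbf e_i$ lies in $\mathcal K$, and its $\Sigma$-norm is at most $C$. Comparing $\hat x_i$ with this point gives
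$$\|\hat x_i-\Theta\mathbf e_i\|_\Sigma^2\le2\|(Q'\Omega-\Theta)\mathbf e_i\|_\Sigma^2+C\varrho .$$

The matrices $\Sigma^{1/2}(Q'\Omega-\Theta)$ and $\Omega-\Theta$ have rank at most $2k$ and norm at most $C$. Their squared Frobenius norms are thus at most $Ck$. Since $\Sigma\succeq I/\kappa$, we obtain
$$\sum_i(\|\hat x_i-\Omega\mathbf e_i\|-\Delta)_+^2\le Ck .$$
So the objective defining $\hat\Omega$ is at most $C$ at $A=\Omega$, and hence also at $A=\hat\Omega$. The triangle inequality completes the proof. $\square$

**Lemma 6.** *$\mathrm{Cov}(\pi)\preceq\kappa^2\,\mathrm{diag}(v_1,\dots,v_p)$.*

*Proof.* The correlation matrix $\mathsf C$ of $(\xi_i)$ has norm at most $\kappa^2$. By Schur's inequality, so does each of its entrywise powers.

Given $\theta$, expand each $\pi_i$ in Hermite polynomials of $\sqrt{\omega_{ii}}\,\xi_i$. The terms of degree $j\ge1$ have the $j$-th entrywise power of $\mathsf C$ as their correlation matrix, and different degrees are uncorrelated. So $\mathrm{Cov}(\pi\mid\theta)\preceq\kappa^2\mathrm{diag}(\mathrm{Var}(\pi_i\mid\theta))$.

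The variables $E[\pi_i\mid\theta]$ are independent across $i$. The law of total covariance gives the result. $\square$

**Lemma 7.** *Let $s_{\mathcal L}^2=\max_{w\in\mathcal L}\mathcal U(w)$. Under (A.2), conditionally on $\alpha$ and blocks I–III, we have $E\hat w'm\ge0$ and*
$$E\,\mathcal U(\hat w)\ge(1-o(1))s_{\mathcal L}^2-o(1),$$
*with deterministic $o(1)$ terms.*

*Proof.* There are $O(\ell^7)$ values of $N$ and $O(\ell^{27})$ groups for each. So $J=\dim\mathcal L\le C\ell^{34}+k+1=o(n_0)$.

On block IV, the returns on a basis of $\mathcal L$ are i.i.d. Gaussian. The inverse Wishart moments (Kan and Zhou, 2007) give $E\hat w'm=a_1s_{\mathcal L}^2$ and $E\hat w'\Sigma\hat w=a_2(s_{\mathcal L}^2+J/n_0)$, where
$$a_1=\frac{n_0}{n_0-J-2},\qquad a_2=\frac{n_0^2(n_0-2)}{(n_0-J-1)(n_0-J-2)(n_0-J-4)} .$$
Both tend to one. $\square$

## A.5 Proof of Theorem 3

By Lemma 7, it suffices to bound $Es_{\mathcal L}^2$ from below. Since $s_{\mathcal L}^2\ge0$, we may condition on $(P,\hat\Omega)$ satisfying Lemmas 4 and 5. This conditioning leaves the law of $\alpha$ unchanged. We prove (a) in four steps and then prove (b).

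**Step 1: the factor premium.** The best utility in the span of $P$ is $\|\nu\|^2$, where $\nu=(P'\Sigma P)^{-1/2}P'm$. Since $P(P'\Sigma P)^{-1}P'=\Theta-\Theta\Sigma^\perp\Theta$ and $E\alpha=0$, Lemma 4 gives
$$E\|\nu\|^2\ge\|\lambda\|^2-C\Delta^2 .$$
If $q_T<1/p$, then $V(n_*)\le\kappa/T$ and (a) follows. Assume from now on that $q_T\ge1/p$.

For any $x$, the portfolio $Q'x$ lies in $x+\mathrm{span}(P)$ and is uncorrelated with the portfolios in $\mathrm{span}(P)$. Therefore
$$s_{\mathcal L}^2\ge\|\nu\|^2+\mathcal U(Q'x)\qquad\text{for every }x\in\mathcal L . \tag{A.3}$$

**Step 2: the noise level.** Let $\bar g$ and $S_g$ be the mean and covariance of $g_t$ on block III, with divisor $n$. The least value of $\sum a_t^2$ in Step 3 of the procedure is $(1+\bar g'S_g^{-1}\bar g)/n$. Every larger value is also feasible.

We have $\|\nu\|\le\|\lambda\|+\sqrt\kappa\|P'\alpha\|$ and $E\|P'\alpha\|^2=kq_T/T\le\Delta^6$. By (A.3), $\max_i|\alpha_i|\le C\Delta^2\sqrt\ell$ with probability $1-O(p^{-10})$.

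Truncate the $\alpha_i$ at this level and apply Talagrand's inequality. It states that a convex 1-Lipschitz function of independent variables bounded by $b$ is sub-Gaussian at scale $Cb$ (Vershynin, 2018, Theorem 5.2.16). This gives $\|P'\alpha\|\le\Delta$ with probability $1-O(p^{-10})$.

Given $\alpha$, the whitened $g_t$ are i.i.d. $N(\nu,I_k)$. Hence $\bar g'S_g^{-1}\bar g\le\|\lambda\|^2+C\Delta$ with probability $1-O(p^{-10})$. So there is a deterministic grid value $N$ with
$$n_*(1-C\Delta)\le N\le n_*$$
that is feasible on an event $\mathcal A$ of probability $1-O(p^{-10})$. Fix this $N$ and use the notation of Section 2. Then $L\to\infty$ and $L\le\ell+C$.

On $\mathcal A$ we have $\hat X=\sqrt N\sum a_tQr_t=\sqrt NQm+Z^\perp$. Given $\alpha$ and $(g_t)$, the vector $Z^\perp$ is $N(0,\Sigma^\perp)$. Off $\mathcal A$, define $\hat X$ by the same formula with an independent draw of $Z^\perp$. Every portfolio has $\mathcal U\le m'\Theta m$, and $E[m'\Theta m;\mathcal A^c]=o(1)$. So we may ignore $\mathcal A^c$ when using (A.3).

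We can now represent the joint law of $(\alpha,\hat X)$ as
$$\hat X=Q(X+\sqrt NB\lambda+Bf)=X+D,\qquad D=-\Gamma P'X+QB(\sqrt N\lambda+f),$$
with $f\sim N(0,I_K)$ independent of $(\theta,Z)$. By Lemma 4,
$$E\|D\|^2\le C\Delta^2T .$$

**Step 3: a comparison vector.** Let $\omega_i'$ be $[\hat\omega_{ii}]-3\Delta$, clipped to $[1/(2\kappa),\kappa]$. Define
$$h_i=\begin{cases}\hat X_i,&|[\hat X_i]|>L,\\[2pt] H_{\omega_i'}\big([\hat X_i],\ [(\hat\Omega\hat X)_i]/\omega_i'\big),&\text{otherwise.}\end{cases}$$
On each group, $h_i$ is either constant or equal to $\hat X_i$. So $x=\hat\Omega h$ belongs to $\mathcal L$. We claim that
$$E\|h-\pi\|^2\le CL^{-1/2}\bar v+C\ell^{-8}T . \tag{A.4}$$

Call $i$ good if $\rho_i\le3\Delta$. By Lemma 5, at most $C\Delta^4T$ indices are not good. For every $i$ we have $|h_i-\hat X_i|\le CL$, so $E(h_i-\pi_i)^2\le C(L^2+ED_i^2)$. The indices that are not good therefore contribute at most $C\Delta^2T$.

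For good $i$, we have $\omega_{ii}-7\Delta\le\omega_i'\le\omega_{ii}$. Take an auxiliary independent $z_i\sim N(0,1/\omega_i'-1/\omega_{ii})$. We apply Lemma 2 with precision $\omega_i'$, and with $y_i+z_i$, $X_i+z_i$ and $Y_i+z_i$ in the roles of $y$, $X$ and $Y$.

Let $\tilde X=\hat X_i$ if $|[\hat X_i]|>L$, and $\tilde X=[\hat X_i]$ otherwise. Let $\tilde Y$ be the rounded but unclipped value of $(\hat\Omega\hat X)_i$, divided by $\omega_i'$. Clipping only affects values that $H$ discards, so $h_i=H_{\omega_i'}(\tilde X,\tilde Y)$. Moreover,
$$|\tilde X-X_i-z_i|\le\Delta+|D_i|+|z_i|,$$
$$|\tilde Y-Y_i-z_i|\le C\Delta|Y_i+z_i|+C\big(\Delta+|z_i|+|(\hat\Omega D)_i|+|((\hat\Omega-\Omega)X)_i|\big).$$

Split $\theta=\theta^s+\theta^b$, where $\theta_j^s$ is $\theta_j1\{|\theta_j|\le L\}$ minus its mean. The variable $((\hat\Omega-\Omega)(\theta^s+Z))_i$ is sub-Gaussian at scale $C\Delta L$, and $z_i$ has variance at most $C\Delta$. The excess of any fixed multiple of these two variables over $\delta/4$ thus has second moment at most $Ce^{-c\ell^3}$. By Lemma 1(c),
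$$E((\hat\Omega-\Omega)\theta^b)_i^2\le9\Delta^2E[\theta_1^2;|\theta_1|>L]\le C\Delta^2v_i .$$

Since $C\Delta\le\delta/L$, the hypotheses of Lemma 2 hold with some $\eta_i$ satisfying
$$E\eta_i^2\le C\big(ED_i^2+E(\hat\Omega D)_i^2+\Delta^2v_i+e^{-c\ell^3}\big).$$
Summing, $L^6\sum_iE\eta_i^2\le C\ell^{-8}(T+\bar v)$. Adding $z_i$ can only decrease $v_i$ and $\tilde v_i$, so (A.2) still applies. Finally, Lemma 3 replaces $\psi_{\omega_i'}(y_i+z_i)$ by $\pi_i$. This proves (A.4).

**Step 4: its utility.** Write $x-\Omega\pi=\hat\Omega(h-\pi)+(\hat\Omega-\Omega)\pi$. By (A.4), $E\pi=0$ and Lemmas 5 and 6,
$$E\|x-\Omega\pi\|^2\le CE\|h-\pi\|^2+C\sum_jv_j\rho_j^2=o(\bar v+T). \tag{A.5}$$
In particular $E\|x\|^2\le C(\bar v+T)$. Next,
$$N\,\mathcal U(Q'x/\sqrt N)=\big(2x'\theta-x'\Sigma_\varepsilon x\big)+2x'\big(\sqrt NQB\lambda-\Gamma P'\theta\big)-x'(\Sigma^\perp-\Sigma_\varepsilon)x .$$
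We take the three terms in turn.

The vector $x$ is a function of $(X,f)$, so (A.1) gives $Ex'\theta=Ex'\pi$. The first term thus has expectation $NV(N)-E\|x-\Omega\pi\|_{\Sigma_\varepsilon}^2$.

By Lemma 4, $E\|P'\theta\|^2=kq$ and Cauchy–Schwarz, the second term has expectation at most $C\Delta(\bar v+T)$ in absolute value.

The matrix $\Sigma^\perp-\Sigma_\varepsilon$ has norm at most $C$ and rank at most $2k$. Let $\Pi$ project onto its range. By Lemma 6, the third term has expectation at most
$$CE\|\Pi x\|^2\le CE\|x-\Omega\pi\|^2+Ck$$
in absolute value.

Combining these bounds with (A.5), $\bar v\le\kappa NV(N)$ and $N\ge cT$ gives
$$E\,\mathcal U(Q'x/\sqrt N)\ge(1-o(1))V(N)-o(1).$$
Theorem 1(b) gives $V(N)=(1+o(1))V(n_*)$. Together with (A.3) and Step 1, this proves (a).

**Part (b).** As in Step 2, $\hat\alpha=Qm+\|a\|Z^\perp$, where $a$ now denotes the least-norm weights. Put $A=E\|Qm\|^2$. The matrix $Q$ is idempotent of rank $p-k$, so $A\ge(p-k)q_T/T$. The inverse Wishart mean gives
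$$E\|a\|^2\le C(1+E\|\nu\|^2)/T\le C(1+kq_T/T)/T .$$
The portfolio $Q'\hat\alpha$ therefore has expected return $A$ and expected variance at most $C(A+p/T)$. Its best deterministic multiple has expected utility at least
$$\frac{cA^2}{A+p/T}\ge c\,\frac pT\,\frac{q_T^2}{1+q_T}.\qquad\square$$

## A.6 Proof of Corollary 1

Under (4.1), project $B$ onto the orthogonal complement of the columns of $B_0$. The bound for the least singular value of a Gaussian matrix gives $B'B\succeq c\tau^2pI$ with probability tending to one. So (A.4) holds with probability tending to one. On the complementary event, Lemma 7 gives expected utility at least $-o(1)$. The bounds of Theorem 3 therefore remain valid after averaging over $\Xi$.

Pass to a subsequence on which either $q_T\to0$ or $q_T$ is bounded away from zero. In the first case, apply Theorems 2 and 3(a). In the second, $S_*\to\infty$ by the inequality in Section 4.1, and $\mathrm{SR}(\hat w)\to\infty$ by Theorem 3(b). $\square$

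## A.7 Proof of Theorem 4

Take $N=T$. Given $\Omega$, the optimal position is $x^*=\Omega\mu=q\Omega(qI+\Sigma_\varepsilon)^{-1}X$. On a block with projection $\Pi$, this equals
$$q(\gamma_0I+\gamma_1\Pi)X,\qquad\gamma_0=\frac1{1+q},\qquad\gamma_1=\frac4{1+2q}-\frac1{1+q}\ge\frac56 .$$
The value $TW(T)=q^2\mathrm{tr}[\Omega(qI+\Sigma_\varepsilon)^{-1}]$ depends only on the spectrum of $\Omega$, and lies in $[pq^2/2,4pq^2]$. Theorem 1 gives $W(T)\le S_*^2$. For any rule, with $x=\sqrt T\tilde w$,
$$T\,E\,\mathcal U(\tilde w)=TW(T)-E\|x-x^*\|_{\Sigma_\varepsilon}^2 . \tag{A.6}$$

Fix a block, and restrict all vectors to it. Let $\mathcal E$ be the span of the $T$ observed return vectors. The prior and likelihood are orthogonally invariant, so $E[x^*\mid\text{returns}]$ is an equivariant function of the returns. The reflection that fixes $\mathcal E$ leaves the returns unchanged. Hence this conditional mean lies in $\mathcal E$, and
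$$E\|x-x^*\|^2\ge E\,\mathrm{dist}^2(x^*,\mathcal E).$$

Given $(\Pi,X)$, the space $\mathcal E$ is spanned by $X$ and $T-1$ independent $N(0,\Sigma_\varepsilon)$ vectors. After multiplication by $\Omega^{1/2}$, these vectors span a uniformly random subspace modulo $\Omega^{1/2}X$. Using $I\preceq\Omega\preceq2I$,
$$E\,\mathrm{dist}^2(x^*,\mathcal E)\ge\frac12\Big(1-\frac{T-1}{d-1}\Big)E\,\mathrm{dist}^2(x^*,\mathbb RX)\ge\frac{q^2\gamma_1^2}4\,E\frac{A_1A_2}{A_1+A_2},$$
where $A_1=\|\Pi X\|^2$ and $A_2=\|(I-\Pi)X\|^2$.

The variables $A_1$ and $A_2$ are independent $\chi^2_{d/2}$ variables times constants in $[1/2,2]$. So the last expectation is at least $cd$. Summing over the $p/d$ blocks, the loss in (A.6) is at least $cpq^2\ge c'\,TW(T)$.

This bound holds for every scalar multiple of $\tilde w$. Maximizing over the multiple proves the theorem. $\square$
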